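# A polygon defect and logarithmic gains for $L^2$ restrictions of eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a logarithmic improvement of the critical $L^2$ geodesic restriction bound on every closed three-manifold without conjugate points. This answers a question of Blair and Sogge, posed for nonpositive curvature and previously settled only in constant curvature. Our bound for logarithmic spectral windows is sharp when the geodesic flow is Anosov, and sharp up to $(\log\log\lambda)^{1/2}$ in general. In higher dimensions, again assuming only the absence of conjugate points, we obtain the sharp gain for $L^2$ restriction in codimension at least three and for period integrals in codimension at least two.

## 1. Results

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $n\ge3$, and put
$$P=\sqrt{-\Delta_g},\qquad \Pi_\lambda=\mathbf 1_{[\lambda,\lambda+1/\log\lambda]}(P).$$
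Throughout, $\lambda$ is large. Bounds for $\Pi_\lambda$ apply in particular to eigenfunctions of frequency $\lambda$. Let $H$ be a smooth compact embedded submanifold, possibly with boundary, of dimension $d\ge1$ and codimension $k=n-d\ge2$. Set
$$N_H(\lambda)=\sup_{\mu\le2\lambda}\|\mathbf 1_{[\mu,\mu+1]}(P)\|^2_{L^2(M)\to L^2(H)}.$$

### Previous results

Burq, Gérard and Tzvetkov [BGT] proved that
$$N_H(\lambda)\lesssim\lambda^{k-1}\quad(k\ge3),\qquad N_H(\lambda)\lesssim\lambda\log\lambda\quad(k=2).\tag{1}$$
The constants are uniform over compact smooth families of submanifolds. Chen and Sogge [CS] showed that $N_H(\lambda)\lesssim\lambda$, uniformly over unit geodesic segments in a three-manifold. Wang and Zhang [WZ] recently showed that this log-free bound fails for some smooth curves in $S^3$.

In nonpositive curvature, Chen [Ch] gained a factor $(\log\lambda)^{-1/2}$ in the $L^p(H)$ bounds for $p>2$. At $p=2$, the size of the wave kernel gives this gain only when $k>(n+1)/2$.

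For geodesics in dimension three, $p=2$ is critical. In constant curvature $-1$, the bound $o(\lambda^{1/2})$ of [CS] was improved to $\lambda^{1/2}(\log\lambda)^{-1/2+\epsilon}$ by Blair [Bl] and to $\lambda^{1/2}(\log\lambda)^{-1/2}$ by Zhang [Z1]. Whether any logarithmic gain holds in variable nonpositive curvature is posed as an open problem in [BS, §1] and again in [Z1].

For period integrals, Wyman [Wy] gained $(\log\lambda)^{-1/2}$ when $k\geq2$ and the curvature is negative. Canzani and Galkowski [CG] extended this to nonpositively curved Anosov manifolds. Assuming only that there are no conjugate points, they obtained the gain for $k>(n+1)/2$.

### New results

**From now on, $M$ has no conjugate points.** This includes nonpositively curved manifolds and manifolds with Anosov geodesic flow. Put $\ell(\lambda)=1$ if the geodesic flow is Anosov, as it is in negative curvature, and $\ell(\lambda)=\log\log\lambda$ otherwise.

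**Theorem 1.** *Let $n=3$. Uniformly over unit geodesic segments $\gamma$,*
$$\|\Pi_\lambda f\|_{L^2(\gamma)}\le C\Big(\frac{\lambda\,\ell(\lambda)}{\log\lambda}\Big)^{1/2}\|f\|_{L^2(M)}.$$
*More generally, every smooth curve $H$ satisfies*
$$\|\Pi_\lambda\|^2_{L^2(M)\to L^2(H)}\le C_H\,\frac{N_H(\lambda)+\lambda\,\ell(\lambda)}{\log\lambda}.$$

By (1), normalized eigenfunctions are therefore $O(\lambda^{1/2})$ in $L^2$ of every smooth curve, in contrast with the examples of [WZ].

**Theorem 2.** *If $k\ge3$, then*
$$\|\Pi_\lambda f\|_{L^2(H)}\le C_H\,\lambda^{(k-1)/2}(\log\lambda)^{-1/2}\|f\|_{L^2(M)}.$$

**Theorem 3.** *If $k\ge2$ and $w_0\in C_c^\infty(H\setminus\partial H)$, then*
$$\Big|\int_H w_0\,\Pi_\lambda f\,d\sigma_H\Big|\le C_{H,w_0}\,\lambda^{(k-1)/2}(\log\lambda)^{-1/2}\|f\|_{L^2(M)}.$$

Theorems 2 and 3, and the Anosov case of Theorem 1, are sharp for $\Pi_\lambda$. Indeed, for $w_0\ne0$ and an orthonormal eigenbasis $e_j$, Zelditch's formula [Ze] gives $\sum_{\lambda_j\le\lambda}|\int_H w_0e_j|^2\sim c\lambda^k$ with $c>0$. A little-$o$ improvement of our bounds, summed over the spectral windows, would contradict this.

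We do not know whether $\ell(\lambda)$ can always be replaced by $1$. We do not treat hypersurfaces, or the full $L^2$ norm when $k=2$ and $n\ge4$.

### Method

Our geometric step resembles an argument of Sogge, Xi and Zhang [SXZ]. In their work, two almost stationary points of a phase produce a geodesic quadrilateral with four almost right angles. Gauss–Bonnet writes its angle defect as a positive integral. This confines the almost stationary points to a set of size $\lambda^{-c}$, and that power absorbs the exponential losses incurred up to time $c_0\log\lambda$.

In the restriction problem we do not exclude an individual degenerate return of a geodesic to $H$. We exclude $n$ mutually degenerate visits. To do so we form an infinitesimal geodesic polygon with $n$ vertices and write its defect as a positive integral (Lemma 4). Directions with a nondegenerate return form a polynomially small set, and every orbit visits the remaining directions a bounded number of times.

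The division into good and bad directions, followed by Egorov's theorem, is modeled on [CG]. The tube counting in Section 7 follows [CS, BS].

## 2. The polygon defect

Choose $\kappa>0$ so that all sectional curvatures are at least $-\kappa^2$. Along a unit speed geodesic, write the normal Jacobi equation in a parallel frame as $Y''+\mathcal RY=0$, with $Y(t)\in\mathbb R^{n-1}$. Let $J(t,s)$ be the matrix solution with $J(s,s)=0$ and $\partial_tJ(s,s)=I$.

We use the classical bounds of Green and Eberlein [Eb, §2]. There is a symmetric solution $S$ on $\mathbb R$, the stable solution, with
$$S'+S^2+\mathcal R=0,\qquad\|S\|\le\kappa.$$
Moreover,
$$\|\partial_tJ(t,s)J(t,s)^{-1}\|\le\kappa\coth\kappa(t-s)\qquad(t>s).\tag{2}$$

**Lemma 4.** *Let $0<\tau\le1$, and let $t_1<\dots<t_n$ have gaps at least $\tau$. Let $\nu_j$ be a unit normal vector to the geodesic at time $t_j$, and put $Y_j(t)=J(t,t_j)\nu_j$. Then*
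$$\max_{i<j}|\langle Y_i(t_j),\nu_j\rangle|\ge c\tau,\qquad c=c(n,\kappa)>0.$$

*Proof.* Let $W$ be an invertible solution of $W'=SW$. The $n$ vectors $W(t_j)^T\nu_j\in\mathbb R^{n-1}$ are linearly dependent. Choose real $a_j$ with
$$\max_j|a_j|=1,\qquad\sum_ja_jW(t_j)^T\nu_j=0.$$
Consider the continuous broken Jacobi field $Z(t)=\sum_{t_j<t}a_jY_j(t)$, and put $E=Z'-SZ$.

At $t_j$, the field $E$ jumps by $a_j\nu_j$. Away from these vertices,
$$E'=-SE,\qquad(W^TE)'=0,\qquad\langle E,Z\rangle'=|E|^2.$$
The second identity and the choice of the $a_j$ show that $E=0$ outside $[t_1,t_n]$. Integrating the third gives the defect formula
$$-\sum_{i<j}a_ia_j\langle Y_i(t_j),\nu_j\rangle=\int_{t_1}^{t_n}|E|^2\,dt.\tag{3}$$
At a vertex with $|a_j|=1$, one of the one-sided limits of $E$ has norm at least $1/2$. The gap on that side lies in $[t_1,t_n]$ and has length at least $\tau$. Since $|E'|\le\kappa|E|$ there, the integral in (3) is at least $e^{-2\kappa}\tau/4$. ∎

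This is a quantitative form of the classical fact that, without conjugate points, a Lagrangian family of normal Jacobi fields has at most $n-1$ focal points. No sign condition on the curvature is needed.

## 3. Localization and parameters

Put
$$h=\lambda^{-1},\quad\theta=h^\delta,\quad\tau=\theta^2,\quad r=\theta^{33},\quad T=c_0\log\lambda.$$
Here $\delta>0$ is small, depending only on $n$. The constant $c_0\in(0,1)$ is chosen afterwards, so small that each of the finitely many factors $e^{CT}$ below is at most $\theta^{-1/4}$.

Let $p(x,\xi)=|\xi|_g$, and let $\varphi_t$ be its Hamiltonian flow. On $S^*M$, derivatives of the flow of order $j$ are $O_j(e^{Cj|t|})$. In particular, those of order at most three are $O(\theta^{-1})$ for $|t|\le4T$.

Extend $H$ slightly past its boundary. By a partition of unity, we may work in a Fermi chart $x=(y,z)\in\mathbb R^d\times\mathbb R^k$ in which $H$ is given by $z=0$. With $\xi=(\eta,\zeta)$, we have
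$$p(y,0,\eta,\zeta)^2=|\eta|_y^2+|\zeta|^2.$$
Fix closed $y$-balls $K_0\subset\operatorname{int}K_1$ in the chart and a cutoff $w(y)$ supported in $K_0$. Fix also a cutoff $\chi(x)$ supported in the chart and equal to one near $K_0\times\{0\}$.

For a symbol $b(y,\xi)$, use the left semiclassical quantization to define
$$R_bu(y)=[\operatorname{Op}(b)(\chi u)](y,0).$$
Let $\beta\in C_c^\infty(\mathbb R^k)$ be real and radial, equal to one on the unit ball and supported in the ball of radius two. Split
$$w\,u|_H=R^{\rm tan}u+R^{\rm tr}u,\qquad R^{\rm tan}=R_{w\beta(\zeta/\theta)},\quad R^{\rm tr}=R_{w(1-\beta(\zeta/\theta))}.$$
With $L=\theta\lambda$, the tangential part is
$$R^{\rm tan}u(y)=w(y)\int L^k\check\beta(Lz)\,(\chi u)(y,z)\,dz.\tag{4}$$

Let $\sigma=34\delta$, and let $S_\sigma$ be the class of symbols with $\partial^\alpha b=O(h^{-\sigma|\alpha|})$. We use the following standard facts [Zw, Chapters 4, 11, 14]. In (b) and (c), symbols are supported in a fixed compact subset of $T^*M\setminus0$.

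**(a)** For some $N=N(n)$, we have $\|\operatorname{Op}(b)\|\lesssim\sum_{|\alpha|\le N}h^{|\alpha|/2}\sup|\partial^\alpha b|$. For $b\in S_\sigma$, this is $\lesssim\sup|b|+h^{1/4}$.

**(b)** Suppose $b,q\in S_\sigma$, $|t|\le\tau$, and $q=1$ near $\varphi_{-t}(\operatorname{supp}b)$. Then $\operatorname{Op}(b)e^{-itP}(1-\operatorname{Op}(q))$ is smoothing and $O(h^\infty)$.

**(c)** If $q\in S_{33\delta}$ is real, $Q=\operatorname{Op}(q)$ and $|t|\le T$, then $q^2\circ\varphi_t$ is bounded in $S_\sigma$, and
$$e^{itP}Q^*Qe^{-itP}=\operatorname{Op}(q^2\circ\varphi_t)+O_{L^2\to L^2}(h^{1/4}).$$
This follows from Duhamel's formula and $i[P,\operatorname{Op}(b)]=\operatorname{Op}(H_pb)+O(h^{1-C\sigma})$.

## 4. Good and bad directions

Define
$$\Sigma=\{(y,0,\eta,\zeta)\in S^*M:\ y\in K_0,\ |\zeta|\ge\theta\}.$$
For $\rho\in\Sigma$, let $\mathcal N_\rho$ be the set of unit vectors $\nu\in\mathbb R^k$ with $\nu\cdot\zeta=0$. It is nonempty because $k\ge2$.

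Viewed as a vector normal to $H$, such a $\nu$ is also normal to the geodesic $\gamma_\rho$. Let $Y_{\rho,\nu}$ be the Jacobi field along $\gamma_\rho$ with $Y(0)=0$ and $Y'(0)=\nu$. When $\gamma_\rho(t)$ lies in the chart, write it as $(y(t),z(t))$.

Call $\rho\in\Sigma$ *bad* if there are $t\in[0,3T]$ and $\nu\in\mathcal N_\rho$ such that $\gamma_\rho(t)$ lies in the chart and
$$y(t)\in K_1,\qquad|z(t)|\le\theta^{30},\qquad|\dot z(t)\wedge dz(Y_{\rho,\nu}(t))|\ge\theta^4.\tag{5}$$
Let $\mathcal B$ be the set of bad points, and put $\mathcal G=\Sigma\setminus\mathcal B$.

**Lemma 5.** *Fix $(y,\eta)$ with $s=(1-|\eta|_y^2)^{1/2}\ge\theta$. The set of $\omega\in S^{k-1}$ with $(y,0,\eta,s\omega)\in\mathcal B$ has measure $O(\theta^7)$.*

*Proof.* Let $F(t,\omega)$ be the $z$-coordinate at time $t$ of the geodesic with initial data $(y,0,\eta,s\omega)$. Its first and second derivatives are $O(\theta^{-1})$.

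Suppose (5) holds at $(t_0,\omega_0)$ with the vector $\nu$. Choose normal coordinates $(\omega_1,\omega')\in\mathbb R\times\mathbb R^{k-2}$ on the sphere at $\omega_0$, with first axis $\nu$. At this point $\partial_{\omega_1}F=s\,dz(Y_{\rho,\nu}(t_0))$, so
$$|\partial_tF\wedge\partial_{\omega_1}F|\ge\theta^5.$$
The least singular value of the matrix $(\partial_tF,\partial_{\omega_1}F)$ is therefore $\gtrsim\theta^6$.

On the cube of side $\theta^8$ centered at $(t_0,\omega_0)$, the map $F$ is defined and this matrix varies by $O(\theta^7)$. Hence, for fixed $\omega'$, the points $(t,\omega_1)$ of the cube with $|F|\le\theta^{30}$ form a set of diameter $O(\theta^{24})$. The part of the cube satisfying (5) thus projects to a subset of the sphere of measure $O(\theta^{24+8(k-2)})$.

The pairs $(t,\omega)$ satisfying (5) can be covered by $O(T\theta^{-8k})$ such cubes. The total measure is $O(T\theta^8)=O(\theta^7)$. ∎

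**Lemma 6.** *For every $\rho\in S^*M$, the set*
$$\{t:\ |t|\le T+1,\ \operatorname{dist}(\varphi_t\rho,\mathcal G)<\theta^{32}\}$$
*is covered by $n-1$ intervals of length $2\tau$.*

*Proof.* Otherwise the set contains times $t_1<\dots<t_n$ with gaps at least $\tau$. Choose $\rho_j=(y_j,0,\eta_j,\zeta_j)\in\mathcal G$ within $\theta^{32}$ of $\varphi_{t_j}\rho$, and choose $\nu_j\in\mathcal N_{\rho_j}$.

Within $O(\theta^{32})$ of $\nu_j$ there is a unit vector $\tilde\nu_j$ normal to $\gamma_\rho$ at time $t_j$. Apply Lemma 4 to these vectors. For the corresponding Jacobi fields $\tilde Y_i$ and some $i<j$, we get
$$|\langle\tilde Y_i(t_j),\tilde\nu_j\rangle|\ge c\theta^2.$$

Put $t=t_j-t_i\le3T$ and $Y=Y_{\rho_i,\nu_i}(t)$. The derivative bounds for the flow give
$$\varphi_t\rho_i=\rho_j+O(\theta^{31}),\qquad Y=\tilde Y_i(t_j)+O(\theta^{31}),\qquad|Y|=O(\theta^{-1}).$$
Thus $\rho_i$ satisfies the first two conditions in (5), and $\dot z(t)=\zeta_j+O(\theta^{31})$.

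Along $H$ the metric is $g_H\oplus dz^2$, so $|dz(Y)\cdot\nu_j|\ge c\theta^2/2$. Since $\nu_j\perp\zeta_j$ and $|\zeta_j|\ge\theta$,
$$|\dot z(t)\wedge dz(Y)|\ge|\zeta_j|\,|dz(Y)\cdot\nu_j|-O(\theta^{30})\ge\theta^4.$$
Hence $\rho_i$ is bad, a contradiction. ∎

## 5. The transversal estimate

Fix a real even Schwartz function $\psi$ with $\psi\ge1/2$ on $[-1,1]$ and $\operatorname{supp}\hat\psi\subset[-\frac12,\frac12]$. Write $\Psi=\widehat{\psi^2}$ and $\psi_\tau=\psi(\tau(\lambda-P))$.

**Lemma 7.** *Let $b(y,\xi)\in S_\sigma$ be supported where $y\in K_0$, $\frac12\le p(y,0,\xi)\le2$ and $|\zeta|\ge\theta$. Then*
$$\|R_b\psi_\tau\|^2\lesssim\frac{\lambda^{k-1}}\tau\Big(\sup_{y,\ |\eta|_y<1}\int_{S^{k-1}}\big|b\big(y,\eta,(1-|\eta|_y^2)^{1/2}\omega\big)\big|^2d\omega+h^{1/4}\Big).$$

*Proof.* We must estimate the operator
$$R_b\psi_\tau^2R_b^*=\frac1{2\pi\tau}\int\Psi(t/\tau)e^{it/h}R_be^{-itP}R_b^*\,dt.\tag{6}$$
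Use the short-time parametrix [Zw, Chapter 10], composed on both sides with the pseudodifferential cutoffs. For $|t|\le\tau$, the kernel of $R_be^{-itP}R_b^*$ is, modulo $O(h^\infty)$,
$$(2\pi h)^{-n}\int e^{i(\phi(t,y,0,\xi)-y'\cdot\eta)/h}A(t,y,\xi)\,d\xi.$$
Here $\partial_t\phi=-p(x,\partial_x\phi)$ and $\phi(0,x,\xi)=x\cdot\xi$. The amplitude $A$ satisfies $S_\sigma$ bounds in all its variables, and is supported where $|\xi|\asymp1$ and $|\zeta|\ge\theta$. Up to a smooth density factor, $A(0,y,\xi)=|b(y,\xi)|^2+O(h^{1-2\sigma})$.

Write $\phi(t,y,0,\xi)=y\cdot\eta-t\tilde p(t,y,\xi)$. The function $\tilde p$ is smooth and equals $p$ at $t=0$. Modulo $O(h^\infty)$, the operator (6) is then $\operatorname{Op}(m)$ on $\mathbb R^d$, where
$$m(y,\eta)=\frac{(2\pi h)^{-k}}{2\pi\tau}\iint e^{-it(\tilde p-1)/h}\,\Psi(t/\tau)A\,d\zeta\,dt.$$

Use polar coordinates $\zeta=s\omega$. For $s\ge\theta/2$ in the relevant range,
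$$\partial_s\tilde p=s/p+O(\tau)\gtrsim\theta.$$
We may therefore replace $s$ by $v=\tilde p-1$. This gives
$$\tau h^{k-1}m=\frac{C_k}{2\pi h}\int_{S^{k-1}}\iint e^{-itv/h}\tilde A\,dt\,dv\,d\omega,\qquad\tilde A=\frac{\Psi(t/\tau)A\,s^{k-1}}{\partial_s\tilde p}.$$
The amplitude $\tilde A$ is compactly supported. Its derivatives of order $j$ in $(t,v,y,\eta)$ are $O(h^{-C\sigma(j+1)})$, with $C$ absolute.

Stationary phase for the fixed quadratic phase $tv$ gives
$$\frac1{2\pi h}\iint e^{-itv/h}\tilde A\,dt\,dv=\tilde A|_{t=v=0}+O(h^{1-C'\sigma}).$$
It also bounds the $(y,\eta)$-derivatives of order $j$ of the left side by $O(h^{-C'\sigma(j+1)})$. At $t=v=0$ we have $s=(1-|\eta|_y^2)^{1/2}$ and $s^{k-1}/\partial_s\tilde p=s^{k-2}\le1$. For small $\delta$, the lemma now follows from (a). ∎

**Proposition 8.** *Let $k\ge2$ and $I_0=[\lambda-\tau^{-1},\lambda+\tau^{-1}]$. If $u=\mathbf 1_{I_0}(P)u$, then*
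$$\int_{-T}^T\|R^{\rm tr}e^{-itP}u\|^2\,dt\lesssim\lambda^{k-1}\|u\|^2.\tag{7}$$
*Consequently, if $1\le T'\le T$ and $I\subset I_0$ is an interval of length at most $1/T'$, then*
$$\|R^{\rm tr}\mathbf 1_I(P)\|^2\lesssim\lambda^{k-1}/T'.\tag{8}$$

*Proof.* Choose $e\in C_c^\infty((\frac12,2))$ equal to one near $1$, and put
$$b=w(y)(1-\beta(\zeta/\theta))\,e(p(y,0,\xi)).$$
Functions with spectrum in $I_0$ are microlocalized on $S^*M$. On such functions, $R^{\rm tr}=R_b+O(h^\infty)$.

By mollification, choose $q_0\in C^\infty(S^*M;[0,1])$ equal to one on $\mathcal G$ and supported within distance $r$ of $\mathcal G$, with derivatives of order $j$ bounded by $C_jr^{-j}$. Extend it homogeneously of degree zero, and set
$$b_{\rm good}=b\,q_0|_{z=0},\qquad b_{\rm bad}=b-b_{\rm good}.$$
Write $u=\psi_\tau u_1$ with $\|u_1\|\le2\|u\|$.

*The bad part.* On $\{p=1\}$, the symbol $b_{\rm bad}$ vanishes outside $\mathcal B$. By Lemmas 5 and 7, its contribution to (7) is at most
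$$CT\tau^{-1}(\theta^7+h^{1/4})\lambda^{k-1}\|u\|^2\lesssim\lambda^{k-1}\|u\|^2.$$

*The good part.* Let $C_0$ be a large constant. Choose $q_1\in C^\infty(S^*M;[0,1])$ equal to one within distance $C_0r$ of $\bigcup_{|t|\le\tau}\varphi_t(\mathcal G)$, supported within distance $2C_0r$ of that set, and satisfying the same derivative bounds as $q_0$. Extend it homogeneously. Put $q=q_1e_1(p)$ and $Q=\operatorname{Op}(q)$, where $e_1\in C_c^\infty((0,\infty);[0,1])$ equals one on $[\frac14,4]$.

Multiplying $b_{\rm good}$ by $\beta(z/r)$ does not change the restriction to $z=0$. The resulting symbol is supported within $O(r)$ of the cone over $\mathcal G$. Since $\psi_\tau$ involves only times $|t|\le\tau$, fact (b) gives
$$R_{b_{\rm good}}\psi_\tau=R_{b_{\rm good}}\psi_\tau Q+O(h^\infty).$$
By Lemma 7, the contribution of the good part is therefore at most
$$C\tau^{-1}\lambda^{k-1}\int_{-T}^T\|Qe^{-itP}u_1\|^2\,dt+O(h^\infty)\|u\|^2.\tag{9}$$

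If $q_1(\varphi_t\rho)\ne0$, then $\varphi_{t+t'}\rho$ is within $O(r)$ of $\mathcal G$ for some $|t'|\le\tau$. Lemma 6 thus gives
$$\int_{-T}^Tq^2\circ\varphi_t\,dt\le4(n-1)\tau.$$
By (c) and (a), the integral in (9) is $\lesssim(\tau+Th^{1/4})\|u_1\|^2\lesssim\tau\|u\|^2$. This proves (7).

For (8), fix $\mu\in I$. A function $u$ with spectrum in $I$ can be written as
$$u=\psi(T'(\mu-P))u_2=\frac1{2\pi T'}\int\hat\psi(t/T')e^{it\mu}e^{-itP}u_2\,dt,$$
where $u_2$ has spectrum in $I$ and $\|u_2\|\le2\|u\|$. Apply Cauchy–Schwarz and (7). ∎

Taking $T'=T$ gives
$$\|R^{\rm tr}\Pi_\lambda\|^2\lesssim\lambda^{k-1}/\log\lambda.\tag{10}$$
It remains to treat $R^{\rm tan}$.

## 6. Proofs of Theorems 2 and 3

Let $u=\Pi_\lambda f$.

*Proof of Theorem 2.* Write $z=(z',z'')\in\mathbb R^{k-2}\times\mathbb R^2$. In (4), apply Cauchy–Schwarz in $z'$ and Minkowski's inequality in $z''$. Then apply (1) to the codimension-two submanifolds $z''=\text{const}$. We obtain
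$$\|R^{\rm tan}u\|^2\lesssim L^{k-2}\sup_{z''}\|\chi u\|^2_{L^2(dy\,dz')}\lesssim\theta^{k-2}\lambda^{k-1}\log\lambda\,\|u\|^2.$$
For $k\ge3$ this is a power saving. Together with (10), it proves the theorem. ∎

*Proof of Theorem 3.* Absorb $w_0$ and the density of $H$ into $w$. By (4), $\int R^{\rm tan}u\,dy$ is the pairing of $\chi u$ with $w(y)L^k\check\beta(Lz)$.

The Fourier transform of the latter function at $\xi/h$ is $\hat w(\eta/h)\beta(\zeta/\theta)$. This is $O(h^\infty\langle\xi\rangle^{-\infty})$ outside any fixed neighborhood of $\xi=0$. The Fourier transform of $\chi u$ at $\xi/h$ is $O(h^\infty)\|u\|$ near $\xi=0$. Hence the pairing is $O(h^\infty)\|u\|$, and (10) finishes the proof. ∎

## 7. Proof of Theorem 1

Now $n=3$ and $k=2$. Take $y$ to be arc length and $K_0$ to be a sufficiently short interval. Norms in $y$ are taken over the part of $K_0$ lying in the original curve $H$. By (10), it suffices to prove
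$$T\,\|R^{\rm tan}\psi(T(\lambda-P))\|^2\lesssim N_H(\lambda)+\lambda\,\ell(\lambda).\tag{11}$$
The left side is the norm of
$$\frac1{2\pi}\int\Psi(t/T)\,R^{\rm tan}e^{it(\lambda-P)}(R^{\rm tan})^*\,dt.$$
Choose $\vartheta\in C_c^\infty((-3,3))$ equal to one on $[-2,2]$, and split the integral using $1=\vartheta+(1-\vartheta)$.

### Step 1. Short times

The first part is $R^{\rm tan}F_T(\lambda-P)(R^{\rm tan})^*$, where $F_T$ is Schwartz uniformly in $T\ge1$. Decompose the spectrum into unit intervals $I$. For $I\subset I_0$, estimate (8) with $T'=1$ gives
$$\|R^{\rm tan}\mathbf 1_I(P)\|^2\lesssim N_H(\lambda)+\|R^{\rm tr}\mathbf 1_I(P)\|^2\lesssim N_H(\lambda)+\lambda.$$
The other intervals contribute $O(\lambda^{-\infty})$, by Sobolev bounds and the rapid decay of $F_T$. Thus the first part has norm $O(N_H(\lambda)+\lambda)$.

### Step 2. The long-time kernel

Put $a(t)=(1-\vartheta(t))\Psi(t/T)$. This function is supported in $2\le|t|\le T$ and has uniformly bounded derivatives. Replacing $e^{-itP}$ by $2\cos tP$ changes the kernel of the second part by $O(\lambda^{-\infty})$.

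Lift the chart to the universal cover, with deck group $\Gamma$. The kernel of $\cos tP$ is the sum over $\Gamma$ of the corresponding kernels on the cover. By finite propagation speed, only $O(e^{CT})$ terms contribute.

For $x,x'$ in the cover, let $D$ be their distance. Let $\Theta(x,x')=|\det J(D,0)|$, computed along the geodesic joining them. We use the Hadamard parametrix with the exponential bounds of Bérard [Bé], which hold without conjugate points by Bonthonneau [Bo]. In dimension three it gives
$$\frac1\pi\int a(t)e^{it\lambda}\cos\big(t\sqrt{-\Delta_{\tilde g}}\big)(x,x')\,dt=\lambda\sum_\pm c_\pm a(\pm D)\Theta^{-1/2}e^{\pm i\lambda D}+O(e^{CT}).\tag{12}$$
Here the $c_\pm$ are constants. For $1\le D\le T+1$, the derivatives of $D$ and $\Theta^{-1/2}$ of order at most two are $O(e^{CT})$.

Apply (4) in both variables of (12). Expand the phase to first order at $z=z'=0$, and freeze the amplitude there. Since $\check\beta$ is Schwartz, the resulting error is
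$$O\big(\lambda e^{CT}(L^{-1}+\lambda L^{-2})\big)=O(\theta^{-2}e^{CT}).$$
The main term acquires the factor $\beta(\partial_zD/\theta)\beta(\partial_{z'}D/\theta)$.

Let $x=(y,0)$ and $x'=(y',0)$, with $y,y'\in K_0$, and let $\alpha\in\Gamma$. Call $(y,y',\alpha)$ *admissible* if the segment from $x$ to $\alpha x'$ has length $D\in[2,T]$ and, at both ends, the component of its unit tangent normal to the lifted curve has size at most $2\theta$. Summing over $\Gamma$, we see that the long-time kernel is bounded by
$$C\lambda\,\mathcal K(y,y')+O(\theta^{-3}),\qquad\mathcal K(y,y')=\sum_{\alpha\ \rm admissible}\Theta(x,\alpha x')^{-1/2}.$$
Since $\theta^{-3}\le\lambda$, it remains to prove
$$\|\mathcal K\|_{L^2\to L^2}\lesssim\ell(\lambda).\tag{13}$$

### Step 3. Counting admissible segments

For fixed $y$ and any Borel function $F\ge0$, we claim that
$$\sum_\alpha\int_{\rm admissible}F(D)\,dy'\lesssim\int_2^TF(t)\,dt.\tag{14}$$

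Let $\gamma^\pm$ be the two unit speed geodesics tangent to the lifted curve at $x$. An admissible segment starts within $O(\theta)$ of one of them in the unit tangent bundle. Its endpoint is therefore within $O(\theta e^{CT})\le1$ of $\gamma^+(D)$ or $\gamma^-(D)$. Thus each value of $D$ occurs for only $O(1)$ elements $\alpha$.

At an admissible point, $|\partial_{y'}D|\ge3/4$. By (2), $\partial_{y'}^2D$ is uniformly bounded where $D\ge1$. Since $K_0$ is short, $|\partial_{y'}D|\ge1/2$ throughout $K_0$ for each $\alpha$ that occurs. Changing variables proves (14). The same bound holds with $y$ and $y'$ exchanged.

### Step 4. A determinant inequality

Along a geodesic $\gamma$, write $\Theta_\gamma(s,t)=|\det J(t,s)|$. Let $W$ be an invertible matrix Jacobi field on $[s,t]$ with $W'W^{-1}$ symmetric. Reduction of order gives
$$J(t,s)=W(t)\Big(\int_s^t(W^TW)^{-1}\,du\Big)W(s)^T.$$
Minkowski's inequality says that $\det^{1/2}$ is superadditive on positive $2\times2$ matrices. With $m=|\det W|^{-1}$, it follows that
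$$\Theta_\gamma(s,t)^{-1/2}\le\frac{\sqrt{m(s)m(t)}}{\int_s^tm}.\tag{15}$$
Related Jacobi determinant estimates are used for $L^q(M)$ bounds in [Z2].

If the flow is Anosov, take $W'=SW$. This field spans the stable bundle [Eb], so $m(t)/m(s)\gtrsim e^{2c(t-s)}$ for some $c>0$. Also $|m'/m|\le2\kappa$. Thus (15) gives
$$\Theta_\gamma(s,t)^{-1/2}\lesssim e^{-c(t-s)}\qquad(t-s\ge2).$$
Schur's test and (14) prove (13) in this case.

### Step 5. A weighted Schur test

In general, let $2\le t-s\le T$, and let $v$ lie in the middle third $I_{s,t}$ of $[s,t]$. Apply (15) with $W(u)=J(u,v-2T)$, which is invertible for $u>v-2T$. Put
$$m_v(u)=\Theta_\gamma(v-2T,u)^{-1},\qquad A_-=\int_s^vm_v,\qquad A_+=\int_v^tm_v.$$
Define two weights, which depend only on the oriented segment $\gamma|_{[s,t]}$ and its geodesic extension:
$$k_1(\gamma;s,t)=\frac3{t-s}\int_{I_{s,t}}\frac{m_v(t)\sqrt{A_-/A_+}}{A_-+A_+}\,dv,$$
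$$k_2(\gamma;s,t)=\frac3{t-s}\int_{I_{s,t}}\frac{m_v(s)\sqrt{A_+/A_-}}{A_-+A_+}\,dv.$$
By (15) and Cauchy–Schwarz,
$$\Theta_\gamma(s,t)^{-1/2}\le\sqrt{k_1k_2}.\tag{16}$$

For fixed $s$ and $v$, we have $dA_+=m_v(t)\,dt$ and
$$\int_0^\infty\frac{\sqrt{A_-/A_+}}{A_-+A_+}\,dA_+=\pi.$$
Fubini's theorem therefore gives
$$\int_{s+2}^{s+T}k_1\,dt\le\int_{s+2/3}^{s+T}\frac{3\pi\,dv}{v-s}\lesssim\log T.\tag{17}$$
In the same way, $\int_{t-T}^{t-2}k_2\,ds\lesssim\log T$.

The determinants defining $m_v$ involve time intervals of length between $T$ and $3T$. By (2), they are at least $e^{-CT}$. They depend on the initial data of $\gamma$ with Lipschitz constant $O(e^{CT})$. Hence moving the tangent vector at either endpoint by $O(\theta)$ changes $m_v$ by a factor in $[\frac12,2]$, and changes $k_1$ and $k_2$ by bounded factors.

Assign to each admissible triple the weights of its segment. For fixed $y$, the preceding paragraph gives
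$$k_1\lesssim k_1(\gamma^+;0,D)+k_1(\gamma^-;0,D).$$
Combining this with (14) and (17), and arguing symmetrically at the other endpoint, we obtain
$$\sup_y\sum_\alpha\int_{\rm admissible}k_1\,dy'+\sup_{y'}\sum_\alpha\int_{\rm admissible}k_2\,dy\lesssim\log T.$$
By (16) and Cauchy–Schwarz, with integrals taken over admissible triples,
$$|\langle\mathcal Kf_2,f_1\rangle|^2\le\Big(\sum_\alpha\iint k_1|f_1(y)|^2\Big)\Big(\sum_\alpha\iint k_2|f_2(y')|^2\Big)\lesssim(\log T)^2\|f_1\|^2\|f_2\|^2.$$
This proves (13), hence (11), and hence the bound for general curves.

Finally, a unit geodesic segment is a union of boundedly many short embedded arcs whose Fermi charts have uniformly bounded derivatives. All constants above are therefore uniform over such segments. Since $N_H(\lambda)\lesssim\lambda$ for these arcs by [CS], Theorem 1 follows. ∎
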